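\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\nb}{\overline{n}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Infinite divisibility and the initial states\\ of the relic gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When one of two modes with opposite momenta is initially empty and the other has a definite occupation number, the gravitons created by the expansion follow a Bose-Einstein or a Pascal distribution. Both laws are infinitely divisible, and we determine how far this property extends. A pure initial state of definite momentum gives infinitely divisible multiplicities for every expansion history if and only if it is a squeezed version of one of those states. Only normalizability is assumed. For states of finite energy the conclusion persists at large averaged multiplicities and for counters of any efficiency. For all initial states with a bounded number of gravitons, pure or mixed, we find a necessary and sufficient condition valid for each single history: the roots of an explicit polynomial must lie in a half-plane. It follows that a Fock state with both modes occupied never gives an infinitely divisible distribution.
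\end{abstract}

\section{Motivations and goals}
\label{sec1}

An expanding background creates gravitons in pairs with opposite comoving momenta \cite{GFP}, and the number of pairs produced from the vacuum has a Bose-Einstein distribution \cite{PAR}. Giovannini \cite{GIO} extended this result to a Fock or thermal population of one mode, with the opposite mode empty. He found Pascal distributions, together with their Gamma and Poisson limits, and concluded that the multiplicities of the relic gravitons are infinitely divisible. Physically this means that the gravitons come in independent clusters whose number is Poissonian. The final state for two occupied modes is also written down in Ref.~\cite{GIO}, but its divisibility is not examined. It is therefore open whether divisibility comes from the production mechanism or from the chosen initial states.

Related analyses have concentrated on low moments or on Gaussian states. Stimulated emission leaves the statistics super-Poissonian for a wide class of initial states \cite{GIO2}, although displaced squeezed states can be sub-Poissonian \cite{KS}. Graviton counting and intensity correlations have been reconsidered in Refs.~\cite{TOC,GIO3}. In quantum optics, Parthasarathy and Sengupta \cite{PS} asked which Gaussian states have an infinitely divisible particle number, and the number distributions of Gaussian states are studied further in Refs.~\cite{AKG,CRT}.

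We show here that infinite divisibility is a restrictive condition on the initial state. There are three results.
\begin{itemize}
\item[(i)] For any state with a bounded number of gravitons, divisibility is decided by the roots of one polynomial, at each gain and each counting efficiency.
\item[(ii)] Among the normalizable pure states of definite momentum, only the $SU(1,1)$ coherent states give infinitely divisible multiplicities for every history. Their distributions are exactly the Pascal laws of Ref.~\cite{GIO}.
\item[(iii)] If the initial energy is finite, every other such state already fails in the regime of large averaged multiplicities, for an open interval of phases and any efficiency.
\end{itemize}
The second result turns the sufficient condition of Ref.~\cite{GIO} into a characterization. It resembles Hudson's theorem \cite{HUD}, which identifies the pure Gaussian states through the positivity of the Wigner function. For $SU(1,1)$, however, Wigner positivity does not single out the coherent states \cite{KAM}. The proof of (iii) borrows the idea of factorizing an entire function with finitely many zeros, which underlies Hudson's theorem and the stellar rank \cite{CMG}. Real zeros of rotated wavefunctions were proposed as a signature of non-Gaussianity in Ref.~\cite{CWD}.

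The paper is arranged as follows. Section \ref{sec2} contains the generating function for a generic initial state and the facts about divisibility that we need. The results (i), (ii) and (iii) are derived in sections \ref{sec3}, \ref{sec4} and \ref{sec5}. Section \ref{sec6} summarizes the conclusions and their limits. Two auxiliary statements are proved in appendices \ref{APPA} and \ref{APPB}.

\section{Pair production, counting and infinite divisibility}
\label{sec2}

\subsection{The evolution of a pair of modes}
Let $b_{\pm}$ annihilate gravitons of a given polarization and momenta $\pm\vec{k}$, and set $n_{\pm}=b_{\pm}^{\dagger}b_{\pm}$. In natural units the Hamiltonian of the two modes is \cite{GIO}
\begin{equation}
H=2kK_{0}+i{\cal F}(K_{+}-K_{-}),\qquad K_{+}=K_{-}^{\dagger}=b_{+}^{\dagger}b_{-}^{\dagger},\qquad K_{0}=\frac{n_{+}+n_{-}+1}{2},
\end{equation}
where ${\cal F}$ is the logarithmic derivative of the scale factor with respect to conformal time. The difference $Q=n_{+}-n_{-}$ is conserved. The total momentum is $Q\vec{k}$, so a homogeneous pure state has $Q=0$.

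The operators $K_{0}$ and $K_{\pm}$ generate $SU(1,1)$. Up to a final rotation, which does not affect the counts, the evolution operator is
\begin{equation}
U=e^{r(K_{+}-K_{-})}\,e^{i\theta K_{0}},\qquad \nb=\sinh^{2}r .
\label{U}
\end{equation}
The gain $\nb$ is the averaged multiplicity that would be produced from the vacuum. We call any pair $(\nb,\theta)$ a \emph{history}. Each history is a limit of expanding backgrounds, since it is realized by a stage with ${\cal F}=0$ followed by a sudden increase of the scale factor by $e^{r}$. For $r>0$ we have
\begin{equation}
U^{\dagger}b_{-}U=e^{i\theta/2}\sqrt{\nb}\,Z,\qquad Z=g\,b_{-}+e^{-i\theta}b_{+}^{\dagger},\qquad g=\coth r .
\end{equation}

\subsection{The generating function of a generic initial state}
We count the final gravitons of momentum $-\vec{k}$ with efficiency $0<\eta\leq1$. For $\eta=1$ and $Q\geq0$ this is the multiplicity of the pairs considered in Ref.~\cite{GIO}. If $\rho$ is the initial density matrix, the generating function is
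\begin{equation}
P(s)=\sum_{n=0}^{\infty}p_{n}s^{n}=\Tr\bigl[\rho\,U^{\dagger}(1-\eta+\eta s)^{n_{-}}U\bigr].
\end{equation}
It is convenient to define
\begin{equation}
\mu=\eta\,\nb,\qquad y=\frac{1}{1+\mu(1-s)},\qquad \epsilon=\frac{1}{1+\nb}=1-\frac{1}{g^{2}} .
\end{equation}

Suppose first that the initial state is an ordinary coherent state with $\langle Z\rangle=z$. The counted mode is then in a displaced thermal state, and
\begin{equation}
P(s)=y\,e^{(y-1)|z|^{2}} .
\label{coh}
\end{equation}
Expectation values in coherent states determine the normally ordered form of an operator. Hence $P(s)=y\,W(y)$ for any $\rho$, where $W$ is the average of $:\!\exp[(y-1)Z^{\dagger}Z]\!:$ and the ordering refers to $b_{\pm}$. Using $:\!e^{\xi b^{\dagger}b}\!:\,=(1+\xi)^{b^{\dagger}b}$ we obtain
\begin{equation}
W(y)=\Tr\Bigl[\rho\;e^{(y-1)ge^{-i\theta}K_{+}}\;y^{\,n_{+}}\,\bigl[g^{2}(y-\epsilon)\bigr]^{n_{-}}\;e^{(y-1)ge^{i\theta}K_{-}}\Bigr].
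\label{W}
\end{equation}
We shall use Eq.~(\ref{W}) only for states containing at most $L$ gravitons, for some finite $L$. All the sums are then finite, and $W$ is a real polynomial of degree at most $L$ with $W(1)=1$. It depends on the state and on the history, but not on $\eta$.

\subsection{Infinitely divisible distributions}
As in Ref.~\cite{GIO}, a multiplicity distribution is infinitely divisible if $P^{1/N}$ is a probability generating function for every positive integer $N$. This happens if and only if $p_{0}>0$ and
\begin{equation}
\ln P(s)=\ln p_{0}+\sum_{n=1}^{\infty}C_{n}s^{n},\qquad C_{n}\geq0
\label{comb}
\end{equation}
(see Refs.~\cite{FEL,SVH}). The coefficients $C_{n}$ are the combinants of Ref.~\cite{KG}, and $C_{n}$ is the mean number of clusters of size $n$. Exponentiating Eq.~(\ref{comb}) shows that \emph{the set of $n$ with $p_{n}>0$ is closed under addition}.

A law on the real line is infinitely divisible if, for each $N$, it is the law of a sum of $N$ independent and identically distributed variables. Both notions are preserved by limits in distribution \cite{SVH}.

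\subsection{The scaling functions}
When $\nb\to\infty$ the operator $Z$ tends to $Z_{\theta}=b_{-}+e^{-i\theta}b_{+}^{\dagger}$, which commutes with its adjoint. Define
\begin{equation}
X_{\theta}=Z_{\theta}^{\dagger}Z_{\theta}=2K_{0}+e^{-i\theta}K_{+}+e^{i\theta}K_{-} .
\label{X}
\end{equation}
Appendix \ref{APPA} shows that in any initial state $X_{\theta}$ has a probability density $\varphi_{\theta}(x)$ on $x>0$. It also shows that, along any sequence of histories and efficiencies with $\mu\to\infty$ and $\theta\to\theta_{*}$,
\begin{equation}
\int_{0}^{\infty}\bigl|\mu\,p_{\lfloor\mu x\rfloor}-\varphi_{\theta_{*}}(x)\bigr|\,dx\to0 .
\label{KNO}
\end{equation}
This is the Koba-Nielsen-Olesen scaling \cite{KNO} for an arbitrary initial state. We call the $\varphi_{\theta}$ the scaling functions.

\section{Initial states with a bounded number of gravitons}
\label{sec3}

\subsection{A necessary and sufficient condition}
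Let $\nb>0$ and let $y_{1},\dots,y_{d}$ be the roots of $W$, repeated according to their multiplicity. Setting $t=\mu/(1+\mu)$ we have $y=(1-t)/(1-ts)$. If one of the roots equals $1-t$, then $p_{0}=0$ and the distribution is not infinitely divisible. Otherwise
\begin{equation}
P(s)=\frac{p_{0}}{(1-ts)^{d+1}}\prod_{i=1}^{d}(1-\zeta_{i}ts),\qquad \zeta_{i}=\frac{y_{i}}{y_{i}-1+t},
\end{equation}
and the combinants are
\begin{equation}
C_{n}=\frac{t^{n}}{n}\Bigl(d+1-\sum_{i=1}^{d}\zeta_{i}^{\,n}\Bigr).
\label{Cn}
\end{equation}
If $|\zeta_{i}|\leq1$ for all $i$, every $C_{n}$ is positive.

If instead some $|\zeta_{i}|>1$, then $P$ has a zero in $|s|<1/t$. The series of $\ln P$ therefore has a radius of convergence $s_{0}<1/t$. If all its coefficients were nonnegative, $s=s_{0}$ would be a singular point by Pringsheim's theorem. But $P$ is analytic and strictly positive on $[0,1/t)$, so $\ln P$ is regular at $s_{0}$. Some $C_{n}$ must then be negative.

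Finally, $|\zeta_{i}|\leq1$ says that $y_{i}$ is at least as close to $0$ as to $1-t$. We have thus proved the first result: \emph{for a pure or mixed initial state with a bounded number of gravitons, the count is infinitely divisible if and only if}
\begin{equation}
\re\,y_{i}\leq\frac{1}{2(1+\mu)}\qquad\mbox{\emph{for all the roots of} } W .
\label{crit}
\end{equation}
The infinitely many inequalities of Eq.~(\ref{comb}) are reduced to one stability condition of the Routh-Hurwitz type.

\subsection{Fock states and states of definite momentum}
For the Fock state $|m_{+},m_{-}\rangle$, Eq.~(\ref{W}) gives
\begin{equation}
W(y)=g^{2m_{-}}\sum_{j=0}^{M}\binom{m_{+}}{j}\binom{m_{-}}{j}(y-1)^{2j}\,y^{m_{+}-j}\,(y-\epsilon)^{m_{-}-j},
\label{WF}
\end{equation}
where $M=\min(m_{+},m_{-})$ is the initial number of pairs. There are three cases.

If $m_{-}=0$, then $P=y^{m_{+}+1}$, which is the Pascal law of Ref.~\cite{GIO}.

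If $m_{+}=0$ and $m_{-}\geq1$, all the roots equal $\epsilon$. By Eq.~(\ref{crit}) the count is infinitely divisible if and only if $(1-2\eta)\,\nb\geq1$.

Suppose finally that $M\geq1$, and put $L=m_{+}+m_{-}=2M+|Q|$. The products of binomials in Eq.~(\ref{WF}) are proportional to hypergeometric weights, under which $j$ has mean $m_{+}m_{-}/L$. Comparing the two leading coefficients of $W$ gives
\begin{equation}
\sum_{i=1}^{L}y_{i}=\frac{2m_{+}m_{-}+\epsilon\,m_{-}^{2}}{L}.
\end{equation}
The polynomial has the factor $y^{Q}$ for $Q\geq0$ and the factor $(y-\epsilon)^{|Q|}$ for $Q<0$. In both cases the remaining $2M$ roots have the arithmetic mean
\begin{equation}
\overline{y}=\frac{M+|Q|}{2M+|Q|}+\frac{\epsilon M}{2(2M+|Q|)}>\frac{1}{2}.
\label{mean}
\end{equation}
At least one root violates Eq.~(\ref{crit}). \emph{A Fock state with both modes occupied does not give an infinitely divisible count for any $\nb>0$, any phase or any efficiency.}

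The argument extends to any pure or mixed state of definite $Q$ whose largest number of pairs is $M\geq1$. In Eq.~(\ref{W}) a matrix element between states with $j$ and $j'$ pairs has degree at most $j+j'+|Q|$, and it carries the phase $e^{\pm i(j-j')\theta}$. The two leading coefficients of $W$ therefore involve only $(j,j')=(M,M)$, $(M,M-1)$ and $(M-1,M)$. The last two elements add a term $\re(\gamma e^{i\theta})$ to Eq.~(\ref{mean}), with $\gamma$ independent of $\theta$. Consequently \emph{divisibility fails for at least half of the phases, at every gain and efficiency}.

\subsection{A mixed state with a sharp threshold}
Mixing different momenta can restore divisibility. Let each of the two modes independently contain one graviton with probability $f>0$, and none otherwise. Summing Eq.~(\ref{WF}) over the four Fock states gives
\begin{equation}
W(y)/g^{2}=2f^{2}y^{2}+f(2-\epsilon-4f)\,y+(1-f)^{2}+f^{2}-\epsilon(1-f).
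\end{equation}
The discriminant is $f^{2}(\epsilon^{2}+4\epsilon-4)$, which is negative for $\nb>(\sqrt{2}-1)/2$. In this range both roots have real part $1-(2-\epsilon)/(4f)$, and Eq.~(\ref{crit}) becomes
\begin{equation}
f\leq\frac{(1+2\nb)(1+\mu)}{2(1+\nb)(1+2\mu)} .
\end{equation}
For an ideal counter the threshold is exactly $f=1/2$, whatever the gain in this range.

\section{The uniqueness of the Pascal distribution}
\label{sec4}

\subsection{Pure states of definite momentum}
We now allow an unbounded number of gravitons and consider pure states of definite momentum. The modes are labelled so that $Q\geq0$. With $\kappa=Q+1$, the states $|j\rangle\equiv|j+Q,j\rangle$ satisfy
\begin{equation}
K_{+}|j-1\rangle=\beta_{j}|j\rangle,\qquad 2K_{0}|j\rangle=(2j+\kappa)|j\rangle,\qquad \beta_{j}=\sqrt{j(j+\kappa-1)} .
\end{equation}
The initial state is $|\psi\rangle=\sum_{j}c_{j}|j\rangle$, with $\sum_{j}|c_{j}|^{2}=1$.

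We call \emph{Pascal states} the states $V|0\rangle$, where $V$ belongs to $SU(1,1)$. They are the coherent states of Perelomov \cite{PER} and are proportional to $e^{\xi K_{+}}|0\rangle$, with any $|\xi|<1$. For $Q=0$ they are the squeezed vacua. Since $UV$ is again an element of the group, a Pascal state gives $P=y^{\kappa}$ with $\nb$ replaced by the gain of $UV$. Its counts are always infinitely divisible. We now prove the converse, with $\eta=1$ in the next two subsections.

\subsection{Histories with a missing multiplicity}
For $n\geq1$ consider $F_{n}=p_{0}+\dots+p_{n-1}$ as a function of the history. It is continuous, and Eq.~(\ref{KNO}) implies that it tends to zero as $\nb\to\infty$, uniformly in $\theta$. For large $n$ it is positive at $\nb=0$, so it attains a maximum at some $U$.

Let us prolong this history by a further squeezing and define
\begin{equation}
\chi_{j}(\sigma)=\langle j|\exp\bigl[\sigma(e^{i\omega}K_{+}-e^{-i\omega}K_{-})\bigr]U|\psi\rangle .
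\end{equation}
These amplitudes are smooth in $\sigma$ for any normalizable state, because the exponential can act on $\langle j|$. They obey
\begin{equation}
\frac{d\chi_{j}}{d\sigma}=e^{i\omega}\beta_{j}\chi_{j-1}-e^{-i\omega}\beta_{j+1}\chi_{j+1}.
\label{chi}
\end{equation}
The derivative of $F_{n}=\sum_{j<n}|\chi_{j}|^{2}$ is a telescoping sum. Differentiating once more with Eq.~(\ref{chi}) and averaging over $\omega$ at $\sigma=0$, we find
\begin{equation}
\frac{dF_{n}}{d\sigma}=-2\beta_{n}\,\re\bigl(e^{i\omega}\chi_{n}^{*}\chi_{n-1}\bigr),\qquad
\int_{0}^{2\pi}\frac{d\omega}{2\pi}\,\frac{d^{2}F_{n}}{d\sigma^{2}}\bigg|_{\sigma=0}=2\beta_{n}^{2}\,(p_{n}-p_{n-1}).
\end{equation}
At the maximum the first derivative vanishes for all $\omega$, so $p_{n}p_{n-1}=0$. The second derivative is not positive, so $p_{n}\leq p_{n-1}$. Therefore
\begin{equation}
p_{n}=0\quad\mbox{at a maximum of }F_{n}.
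\label{node}
\end{equation}
For the state $|1,1\rangle$ and $n=1$ the maximum occurs at $\nb=1$, and Eq.~(\ref{node}) reproduces the destructive interference found in Ref.~\cite{CJ}.

\subsection{The support of the distribution}
Assume that the multiplicities are infinitely divisible for every history. For each large integer $\ell$ let $U_{\ell}$, with parameters $(\nb_{\ell},\theta_{\ell})$, maximize $F_{\ell!}$. Let $S_{\ell}$ be the set of $n$ for which $p_{n}>0$ after this history.

By Eq.~(\ref{node}) the integer $\ell!$ is not in $S_{\ell}$. Since $S_{\ell}$ is closed under addition, it contains no divisor of $\ell!$ either. Comparing also with the history $\nb=0$, we have at $U_{\ell}$
\begin{equation}
p_{1}=\dots=p_{\ell}=0,\qquad F_{\ell!}\geq\sum_{j<\ell!}|c_{j}|^{2}\to1 .
\label{gap}
\end{equation}
If the gains $\nb_{\ell}$ have a bounded subsequence, a further subsequence of the histories converges to some $U_{*}$. At $U_{*}$ we have $p_{j}=0$ for all $j\geq1$. Then $U_{*}|\psi\rangle$ is proportional to $|0\rangle$, and $|\psi\rangle$ is a Pascal state.

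It remains to exclude $\nb_{\ell}\to\infty$. Passing to a subsequence we may assume $\theta_{\ell}\to\theta_{*}$. Define
\begin{equation}
h_{\ell}(x)=\min\bigl(\nb_{\ell}\,p_{\lfloor\nb_{\ell}x\rfloor},1\bigr),\qquad h(x)=\min\bigl(\varphi_{\theta_{*}}(x),1\bigr),
\end{equation}
both equal to zero for $x<0$. By Eq.~(\ref{KNO}), $h_{\ell}\to h$ in $L^{1}$. Since these functions are bounded by $1$, the convolutions $h_{\ell}*h_{\ell}$ converge uniformly to $h*h$, which is continuous and not identically zero. Hence there is a fixed interval $[x_{1},x_{2}]$, with $0<x_{1}<x_{2}$, on which $h_{\ell}*h_{\ell}>0$ for all large $\ell$.

The function $h_{\ell}$ is constant on cells of length $1/\nb_{\ell}$, and it is nonzero on the $j$-th cell exactly when $j\in S_{\ell}$. Thus $h_{\ell}*h_{\ell}$ is positive at $x=(m+1)/\nb_{\ell}$ only if $m$ is a sum of two elements of $S_{\ell}$, in which case $m\in S_{\ell}$. For large $\ell$ the set $S_{\ell}$ therefore contains all the integers of a block $[A,B]$ with
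\begin{equation}
1\leq A\leq x_{1}\nb_{\ell},\qquad B-A\geq(x_{2}-x_{1})\,\nb_{\ell}/2 .
\end{equation}
It also contains the blocks $[NA,NB]$ for all $N\geq1$. Consecutive blocks overlap when $N\geq N_{0}=\lceil2x_{1}/(x_{2}-x_{1})\rceil$. So $S_{\ell}$ contains every integer not smaller than $x_{0}\nb_{\ell}$, where $x_{0}=N_{0}x_{1}$ does not depend on $\ell$.

Since $\ell!\notin S_{\ell}$, we must have $\ell!<x_{0}\nb_{\ell}$. Equations (\ref{KNO}) and (\ref{gap}) now give
\begin{equation}
\int_{0}^{x_{0}}\varphi_{\theta_{*}}(x)\,dx=1 .
\end{equation}
But $\varphi_{\theta_{*}}$ is infinitely divisible, being a limit of infinitely divisible laws. If such a law is confined to $[0,x_{0}]$, each of its $N$ summands is confined to an interval of length $x_{0}/N$. Its variance is then at most $x_{0}^{2}/N$ for every $N$, and so vanishes. This is impossible for a density.

The second result follows: \emph{a normalizable pure state of definite momentum gives an infinitely divisible number of pairs for every history if and only if it is a Pascal state.} Since divisibility is preserved by limits, every other such state fails on an open set of histories.

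\subsection{The role of the hypotheses}
Neither hypothesis can be removed. An ordinary coherent state with nonzero amplitude is pure but has no definite momentum. By Eq.~(\ref{coh}) it has $\ln P=\ln y+|z|^{2}(y-1)$, whose combinants are nonnegative for every history.

A squeezed vacuum of parameter $r_{0}$, averaged over its phase, has $Q=0$ but is mixed. For a fixed phase its generating function is geometric, with a mean that is an affine function of the cosine of that phase. The average is
\begin{equation}
P(s)=\bigl[1+\mu_{+}(1-s)\bigr]^{-1/2}\bigl[1+\mu_{-}(1-s)\bigr]^{-1/2},\qquad \mu_{\pm}=\eta\sinh^{2}(r\pm r_{0}),
\end{equation}
which is again infinitely divisible.

The thermal example of Ref.~\cite{GIO} belongs to a larger class, as follows at once from two published facts. Consider a Gaussian state of $N$ modes with zero mean, and let $v_{1}\geq\dots\geq v_{2N}$ be the eigenvalues of its covariance matrix, normalized to $1$ in the vacuum. By Theorem 3.1 of Ref.~\cite{PS}, the total number of quanta has
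\begin{equation}
P(s)=\prod_{j=1}^{2N}\Bigl(\frac{1-t_{j}}{1-t_{j}s}\Bigr)^{1/2},\qquad t_{j}=\frac{v_{j}-1}{v_{j}+1}.
\end{equation}
Section 4 of Ref.~\cite{AKG} shows that $v_{j}v_{2N+1-j}\geq1$, that is, $t_{j}+t_{2N+1-j}\geq0$. Hence $C_{n}=\sum_{j}t_{j}^{\,n}/(2n)\geq0$. Linear evolution and losses preserve this class of states, so its counts are always infinitely divisible. We claim no priority for this remark (see also Ref.~\cite{CRT}).

\section{The limit of large averaged multiplicities}
\label{sec5}

The histories selected in section \ref{sec4} might have a modest gain, whereas $\nb$ is of order $10^{20}$ at kHz frequencies in the standard scenario \cite{GIO}. We now show that large gains alone are enough to identify the Pascal states. The only additional assumption is a finite initial energy, $\sum_{j}j|c_{j}|^{2}<\infty$.

\subsection{The scaling functions of a pure state}
In the basis $|j\rangle$ the operator $X_{0}$ of Eq.~(\ref{X}) is the Jacobi matrix of the polynomials
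\begin{equation}
\Lambda_{j}(x)=(-1)^{j}\sqrt{\frac{j!}{(\kappa)_{j}}}\;L_{j}^{(\kappa-1)}(x),\qquad (\kappa)_{j}=\frac{\Gamma(\kappa+j)}{\Gamma(\kappa)},
\end{equation}
where $L_{j}^{(\kappa-1)}$ are the Laguerre polynomials. They are orthonormal for the weight $x^{\kappa-1}e^{-x}/\Gamma(\kappa)$ and obey $x\Lambda_{j}=\beta_{j+1}\Lambda_{j+1}+(2j+\kappa)\Lambda_{j}+\beta_{j}\Lambda_{j-1}$. Since $X_{\theta}=e^{-i\theta K_{0}}X_{0}e^{i\theta K_{0}}$, the scaling functions are
\begin{equation}
\varphi_{\theta}(x)=\frac{x^{\kappa-1}e^{-x}}{\Gamma(\kappa)}\,\bigl|\Psi(e^{i\theta},x)\bigr|^{2},\qquad \Psi(q,x)=\sum_{j=0}^{\infty}c_{j}\,q^{j}\Lambda_{j}(x).
\label{Psi}
\end{equation}
Fej\'er's asymptotic formula (Theorem 8.22.1 of Ref.~\cite{SZE}) gives $\Lambda_{j}(x)={\cal O}(j^{-1/4})$, uniformly on compact subsets of $x>0$. By the Cauchy-Schwarz inequality and the finiteness of the energy, the series converges uniformly for $|q|\leq1$ on those subsets. Thus $\Psi$ is jointly continuous for $|q|\leq1$ and $x>0$, and it is holomorphic in $|q|<1$.

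\subsection{The zeros in the complex phase}
Suppose that all the $\varphi_{\theta}$ are infinitely divisible. A continuous infinitely divisible density on $x>0$ that vanishes at a point also vanishes everywhere to the left of that point (see Ref.~\cite{STE} and appendix \ref{APPB}). All its zeros therefore lie below its mean.

The operators $X_{\theta}$ are positive and $X_{\theta}+X_{\theta+\pi}=4K_{0}$, so every mean is at most $x_{*}=4\langle K_{0}\rangle$. For $x>x_{*}$, therefore, $\Psi(q,x)$ does not vanish on $|q|=1$. By the argument principle, the number $m$ of its zeros in $|q|<1$ is finite and is the same for all $x>x_{*}$.

We now put $q=z/x$ and let $x\to\infty$. We have $|c_{j}|\leq1$, $j!\leq(\kappa)_{j}$ and $|L_{j}^{(\kappa-1)}(x)|\leq L_{j}^{(\kappa-1)}(-x)$. The generating function of the Laguerre polynomials then gives, for $x>|z|$,
\begin{equation}
|\Psi(z/x,x)|\leq\Bigl(1-\frac{|z|}{x}\Bigr)^{-\kappa}\exp\Bigl(\frac{|z|}{1-|z|/x}\Bigr).
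\end{equation}
These functions are locally bounded and their Taylor coefficients in $z$ converge. Hence, uniformly on compact sets,
\begin{equation}
\Psi(z/x,x)\to{\cal B}(z)=\sum_{j=0}^{\infty}\frac{c_{j}\,z^{j}}{\sqrt{j!\,(\kappa)_{j}}},\qquad |{\cal B}(z)|\leq e^{|z|}.
\end{equation}
The limit is the Barut-Girardello function of the initial state \cite{BG}, and it is not identically zero. By Hurwitz's theorem it has at most $m$ zeros. Hadamard's factorization gives ${\cal B}(z)=R(z)e^{\xi z}$, where $R$ is a polynomial.

If $\xi\neq0$, the coefficient $c_{j}$ equals $\xi^{j}\sqrt{(\kappa)_{j}/j!}$ times a nonzero polynomial in $j$. Normalizability therefore requires $|\xi|<1$. Since $K_{+}^{j}|0\rangle=\sqrt{j!(\kappa)_{j}}\,|j\rangle$, we obtain
\begin{equation}
|\psi\rangle=R(K_{+})\,e^{\xi K_{+}}|0\rangle\ \propto\ R(K_{+})\,V|0\rangle
\label{RV}
\end{equation}
for some $V$ in $SU(1,1)$.

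\subsection{The uniqueness of the Gamma distribution}
The operator $V^{\dagger}K_{+}V$ is a linear combination of $K_{0}$ and $K_{\pm}$. By Eq.~(\ref{RV}) the state $V^{\dagger}|\psi\rangle$ has a bounded number of pairs. Let $M$ be the largest one.

The scaling functions of this new state are still infinitely divisible. Indeed, if $Vb_{-}V^{\dagger}=ub_{-}+vb_{+}^{\dagger}$ and $Vb_{+}V^{\dagger}=ub_{+}+vb_{-}^{\dagger}$, then
\begin{equation}
VZ_{\theta}V^{\dagger}=w\,b_{-}+e^{-i\theta}w^{*}b_{+}^{\dagger},\qquad w=u+e^{-i\theta}v^{*}\neq0 .
\end{equation}
Thus $VX_{\theta}V^{\dagger}=|w|^{2}X_{\theta'}$ for a suitable phase $\theta'$.

For the new state, $\Psi(e^{i\theta},x)$ is a nonzero polynomial in $x$ and cannot vanish on an interval. By appendix \ref{APPB} it has no zero at any $x>0$. The number of zeros of $\Psi(q,x)$ in $|q|<1$ is then the same for all $x>0$.

Suppose that $M\geq1$. For large $x$ the term with $j=M$ dominates on $|q|=1$, so this number equals $M$. At a root of $\Lambda_{M}$, which is real and positive, $\Psi$ has degree smaller than $M$ in $q$. This is a contradiction, and therefore $M=0$.

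We have shown that \emph{the scaling functions of a pure state with definite momentum and finite energy are all infinitely divisible if and only if it is a Pascal state}. They are then Gamma distributions of index $\kappa$.

Any other such state has a phase $\theta_{0}$ for which $\varphi_{\theta_{0}}$ is not infinitely divisible. There must then exist $\delta>0$ and $\mu_{0}$, depending only on the state, such that \emph{the count is not infinitely divisible whenever}
\begin{equation}
|\theta-\theta_{0}|<\delta,\qquad \eta\,\nb>\mu_{0}.
\label{persist}
\end{equation}
Otherwise Eq.~(\ref{KNO}) would express $\varphi_{\theta_{0}}$ as a limit of infinitely divisible laws. This is the third result.

As an illustration, the homogeneous state $|1,1\rangle$ has $\varphi_{\theta}(x)=(x-1)^{2}e^{-x}$ for every phase. Its degree of second-order coherence tends to $\langle x^{2}\rangle/\langle x\rangle^{2}=14/9$. The statistics is super-Poissonian, and yet the zero at $x=1$ excludes any description in terms of independent clusters.

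\section{Concluding remarks}
\label{sec6}

Infinite divisibility is not guaranteed by the mechanism of pair production. Among pure states of definite momentum it holds for all histories exactly when the state is a squeezed $|Q,0\rangle$. The Bose-Einstein, Pascal and Gamma laws of Ref.~\cite{GIO} are therefore the only ones produced by the states of this class that are always divisible. In particular, a homogeneous pure state has this property if and only if it is Gaussian. For the other states of finite energy the failure survives arbitrarily large amplification and, by Eq.~(\ref{persist}), arbitrary losses, provided that enough gravitons are counted. For states with a bounded number of gravitons, Eq.~(\ref{crit}) decides the question history by history.

Mixed states with an unbounded number of gravitons have not been classified, and section \ref{sec4} shows that they can be divisible without being Gaussian. As in Ref.~\cite{GIO}, our counts resolve the comoving momentum, and we make no claim about their experimental feasibility. In conventional inflation the energy constraints of Ref.~\cite{GIO4} also force the high frequency modes to start very close to the vacuum. A negative combinant, if it were ever measured, would exclude all Gaussian initial states of zero mean under linear evolution, whatever the expansion history.

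\appendix

\section{The convergence to the scaling functions}
\label{APPA}

Suppose first that the state contains at most $L$ gravitons. Equation (\ref{W}) gives
\begin{equation}
P(s)=\sum_{j=0}^{L}d_{j}\,y^{j+1},
\end{equation}
where the $d_{j}$ are polynomials in $g$ and $e^{\pm i\theta}$. When $\mu\to\infty$ we also have $\nb\to\infty$ and $g\to1$. If in addition $\theta\to\theta_{*}$, each $d_{j}$ tends to a limit $d_{j}^{(\infty)}$.

The function $y^{j+1}$ generates the probabilities $\binom{n+j}{j}t^{n}(1-t)^{j+1}$. After multiplication by $\mu$ and for $n=\lfloor\mu x\rfloor$, they converge pointwise to $x^{j}e^{-x}/j!$. By Scheff\'e's lemma they also converge in $L^{1}$. So $\mu\,p_{\lfloor\mu x\rfloor}$ converges in $L^{1}$ to $\sum_{j}d_{j}^{(\infty)}x^{j}e^{-x}/j!$. The Laplace transform of this limit is $yW(y)$, evaluated at $g=1$, $\theta=\theta_{*}$ and $y=1/(1+\lambda)$.

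In an ordinary coherent state, $Z_{\theta}$ is a circular complex Gaussian variable with unit variance and some mean $z$. Therefore
\begin{equation}
\langle e^{-\lambda X_{\theta}}\rangle=y\,e^{(y-1)|z|^{2}},\qquad y=\frac{1}{1+\lambda}.
\end{equation}
Comparison with Eq.~(\ref{coh}) identifies the limit with the distribution of $X_{\theta_{*}}$.

An arbitrary density matrix is a limit, in trace norm, of states with a bounded number of gravitons. For any measurement, the $L^{1}$ distance between the outcome distributions of two states is at most the trace norm of their difference. This bound applies to $X_{\theta_{*}}$ and, uniformly in the history and the efficiency, to the counts. Hence $X_{\theta_{*}}$ has a density in every state, and Eq.~(\ref{KNO}) holds in general.

\section{The zeros of an infinitely divisible density}
\label{APPB}

The statement used in section \ref{sec5} is due to Steutel \cite{STE}, and we include a short proof. Let $\varphi$ be an infinitely divisible density, continuous on $x>0$ and supported on the positive half-line. Its Laplace transform has the form \cite{SVH}
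\begin{equation}
\exp\Bigl[-a\lambda-\int_{0}^{\infty}(1-e^{-\lambda u})\,\Pi(du)\Bigr],\qquad a\geq0 .
\end{equation}
The L\'evy measure $\Pi$ has infinite mass, since otherwise the law would have an atom at $a$. Its support therefore contains arbitrarily small $u>0$. Differentiating the transform and inverting it gives, for almost every $x$,
\begin{equation}
(x-a)\,\varphi(x)=\int_{(0,x)}\varphi(x-u)\,u\,\Pi(du).
\label{steutel}
\end{equation}
Suppose that $\varphi(x_{0})=0$, and let $x\to x_{0}$ through points where Eq.~(\ref{steutel}) holds. By Fatou's lemma the integral vanishes at $x=x_{0}$. By continuity, $\varphi(x_{0}-u)=0$ for every $u$ in the support of $\Pi$ with $0<u<x_{0}$. Repeating the argument, $\varphi$ vanishes at all the positive points $x_{0}-ju$, with $j=1,2,\dots$. Since $u$ can be arbitrarily small, the zeros are dense in $(0,x_{0})$, and $\varphi$ vanishes on the whole interval.

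\end{document}
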